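\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\p{\partial}\def\O{\Omega}\def\ol{\overline}
\def\e{\varepsilon}\def\lam{\lambda}\def\R{\mathbb{R}}
\def\cT{\mathcal{T}}\def\cK{\mathcal{K}}\def\cG{\mathcal{G}}
\def\be{\begin{equation}}\def\ee{\end{equation}}

\title{The optimal lower bound of the blow-up time for the heat equation with a local nonlinear Neumann boundary condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper studies the least possible blow-up time for $u_t=\Delta u$ in a bounded $C^2$ domain, with $\p u/\p n=u^q$ on a boundary set $\Gamma_1$ and no flux elsewhere, when only the area of $\Gamma_1$ and the initial maximum $M_0$ are prescribed. As the area tends to zero, a disc is asymptotically the worst set, uniformly in $M_0>0$ and $q>1$. The least time has a sharp threshold. If $n\ge3$ and $\e$ is the radius of the disc, it drops from order $\e^{2-n}$ to order $\e^2$ when $\e M_0^{q-1}$ crosses a number $\lam_*(n,q)$. We find the exact constants on both sides and show that the least time tends to zero at the threshold itself. For $n=2$ the threshold is explicit. We also express the blow-up time for an arbitrary Borel set $\Gamma_1$ through a stationary problem, and compute the limit of $(q-1)$ times the blow-up time as $q\to1$.
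\end{abstract}

\section{Introduction and Notations}

Let $\O\subset\R^n$ ($n\ge2$) be a bounded connected open set with $C^2$ boundary. Let $\Gamma_1\subset\p\O$ be a Borel set of positive area and $\Gamma_2=\p\O\setminus\Gamma_1$. We consider
\be\label{prob}
\left\{\begin{array}{lll}
u_t=\Delta u&\text{in}&\O\times(0,T],\\
\p u/\p n=u^q&\text{on}&\Gamma_1\times(0,T],\\
\p u/\p n=0&\text{on}&\Gamma_2\times(0,T],\\
u(\cdot,0)=u_0&\text{in}&\O,
\end{array}\right.
\ee
where $q>1$ and $u_0\in C(\ol\O)$ is nonnegative and not identically zero.

Yang and Zhou \cite{YZ16} proposed (\ref{prob}) as a model for a body whose insulation is broken on $\Gamma_1$. They showed that the solution blows up at a finite time $T^*$, and they bounded $T^*$ from below in terms of $|\Gamma_1|$, $\max u_0$ and $q$. Such a bound is a safe time, valid whatever the shape and position of the damage. Our aim is to find the best bound of this kind.

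Let $\Phi(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, let $N(x,y,t)$ be the Neumann heat kernel of $\O$, and put
\[\cK f(x,t)=\int_0^t\int_{\Gamma_1}N(x,y,s)f(y,t-s)\,dS_y\,ds.\]

\begin{definition}
The solution to (\ref{prob}) is the continuous function on $\ol\O\times[0,T^*)$, with $T^*$ maximal, such that
\be\label{mild}
u(x,t)=\int_\O N(x,y,t)u_0(y)\,dy+\cK[u^q](x,t).
\ee
The optimal lower bound is $\cT=\cT(A,M_0,q)=\inf\{T^*:\ |\Gamma_1|=A,\ \max u_0=M_0\}$.
\end{definition}

Under the regularity assumptions of \cite{YZ16}, this solution is the classical one \cite[Section 2.2]{YZ19}. All our upper bounds for $\cT$ come from data satisfying those assumptions.

We identify $\R^{n-1}$ with $\R^{n-1}\times\{0\}$. Let $D$ be its unit ball, $\omega=|D|$ and $D_\e=\e D$. We write
\[V=|\O|,\quad A=|\Gamma_1|=\omega\e^{n-1},\quad\beta=M_0^{q-1},\quad\lam=\e\beta,\quad p=\frac q{q-1},\quad\ell_*=\frac{(q-1)^{q-1}}{q^q}.\]
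Note that $\ell_*$ is the maximum of $(w-1)/w^q$ over $w\ge1$, attained at $w=p$.

\begin{definition}\label{def:ker}
Let $X$ be a bounded Borel subset of $\p\O$ or of $\R^{n-1}$.

(a) Let $k(x,y,s)\ge0$ be a kernel on $X$ with $\sup_x\int_0^t\int_Xk\,dy\,ds<\infty$ for each $t$. Then $T[k]$ is the supremum of those $T$ for which the Picard iterates of
\be\label{volt}
v(x,t)=1+\int_0^t\int_Xk(x,y,s)v^q(y,t-s)\,dy\,ds,
\ee
started from $1$, are uniformly bounded on $X\times[0,T]$.

(b) Let $g(x,y)\ge0$ be a nonzero symmetric kernel on $X$, let $\cG f=\int_Xg(\cdot,y)f(y)\,dy$, and assume $\sup\cG1<\infty$. Then $b_*[g]$ is the supremum of those $b>0$ for which
\be\label{stat}
w=1+b\,\cG w^q
\ee
has a bounded positive solution. For $b<b_*[g]$, let $w_b$ be the minimal one, and set
\[F(b)=\int_Xw_b^q,\qquad\Theta[g](\beta)=\frac1{q-1}\int_\beta^{b_*[g]}\frac{db}{b^2F(b)}.\]
We put $\Theta[g](\beta)=0$ for $\beta\ge b_*[g]$.
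\end{definition}

The first result reduces $\cT$ to one equation on a flat disc, in which $\O$ enters only through its volume.

\begin{theorem}\label{thm:disc}
Let $H(x,y,s)=\max\{2\Phi(x-y,s),1/V\}$ on $D_\e$. There are $C$ and $\e_0$, depending only on $\O$, such that for all $\e\le\e_0$, all $M_0>0$ and all $q>1$,
\[T[(1+\eta)\beta H]\le\cT\le T[(1-\eta)\beta H],\qquad
\eta=\begin{cases}C\e^{2/3},&n\ge3,\\ C/\ln(1/\e),&n=2.\end{cases}\]
The upper bound holds for $T^*$ when $u_0\equiv M_0$ and $\Gamma_1$ is an almost flat disc around any point of $\p\O$.
\end{theorem}

To evaluate $\cT$, let $\tau(\lam)=T[2\lam\Phi]$ on $D$. This is the blow-up time in the half-space, with initial value $1$ and flux $\lam v^q$ on $D$. For $n\ge3$, let
\[g_0(x,y)=\int_0^\infty2\Phi(x-y,s)\,ds=\frac{\Gamma(\frac n2-1)}{2\pi^{n/2}}|x-y|^{2-n},\]
and put $\lam_*=b_*[g_0]$ and $\Theta_0=\Theta[g_0]$, both taken on $D$. These objects depend only on $n$ and $q$. For $n=3$, Lemma \ref{lem:stat} gives $\ell_*\le\lam_*\le\frac{3\pi}8\ell_*$.

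\begin{theorem}\label{thm:high}
Let $n\ge3$ and fix $q>1$ and $\gamma>0$. As $\e\to0$, the following hold uniformly in $\lam$.
\begin{itemize}
\item[(i)] If $0<\lam\le\lam_*$, then $\cT=V\e^{2-n}\big[\Theta_0(\lam)+O\big(\e^{2/3}\ln(2+1/\lam)\big)\big]$.
\item[(ii)] If $\lam\ge\lam_*+\gamma$, then $0<\tau(\lam)<\infty$ and $\cT=\e^2\tau(\lam)\big[1+O(\e^{2/3})\big]$.
\item[(iii)] If $\lam=\lam_*$, then $\e^{-2}\cT\to\infty$ and $\cT\to0$. More precisely, $\cT=O(|\ln\e|^{-2})$ for $n=3$ and $\cT=O(\e^{1/2})$ for $n\ge4$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:two}
Let $n=2$, $L=\ln(1/A)$ and $\ell=\beta AL/\pi$. Fix $q>1$ and $\gamma>0$. As $A\to0$, the following hold uniformly in $\ell$.
\begin{itemize}
\item[(i)] If $0<\ell\le\ell_*$ and $z\in(0,1/q]$ solves $z(1-z)^{q-1}=\ell$, then
\[\cT=\frac{VL}{\pi(q-1)}\Big[\frac1z-q+q\ln(qz)\Big]+O\big(L^{1/3}\ln(2+1/\ell)\big).\]
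\item[(ii)] If $\ell\ge\ell_*+\gamma$, then $\cT=\e^2\tau(\lam)[1+o(1)]$. Here $\tau$ is finite and $\lam\ln\tau(\lam)\to\pi\ell_*$ as $\lam\to0$. In particular, $\cT=A^{2-2\ell_*/\ell+o(1)}$ for fixed $\ell>\ell_*$.
\end{itemize}
\end{theorem}

Both theorems use a formula for an individual set $\Gamma_1$, which needs no smallness assumption.

\begin{theorem}\label{thm:law}
There is $h_0=h_0(\O)\ge1$ with the following property. Let $g=\int_0^{h_0}N\,ds$ on $\Gamma_1$, $b_*=b_*[g]$ and $u_0\equiv M_0$. Then, with $C=C(\O,q)$,
\[0\le T^*-V\Theta[g](\beta)\le C(Ab_*)^{-1/3}\ln(2+b_*/\beta).\]
\end{theorem}

For fixed initial data, the optimal bound can be expanded further.

\begin{corollary}\label{cor:exp}
Fix $q$ and $u_0$. Let $\bar u_0$ be the mean of $u_0$ and $\bar\beta=\bar u_0^{\,q-1}$. As $A\to0$,
\[\frac{q-1}V\inf_{|\Gamma_1|=A}T^*=\frac1{\bar\beta A}-
\begin{cases}
\e^{2-n}\Big[\dfrac{q\mathcal E}{\omega^2}\ln\dfrac1{\e\bar\beta}-c_0+O(\e^{2/3}|\ln\e|)\Big],&n\ge3,\\[2mm]
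\dfrac q\pi L^2+O(L^{4/3}),&n=2,
\end{cases}\]
where $\mathcal E=\iint_{D\times D}g_0$ (equal to $8/3$ for $n=3$) and $c_0=c_0(n,q)$. Moreover, $\frac{q-1}V\sup_{|\Gamma_1|=A}T^*\le\frac1{\bar\beta A}+O(1)$.
\end{corollary}

The last result concerns the remaining limit considered in \cite{YZ16}.

\begin{theorem}\label{thm:q}
Fix $\Gamma_1$ and $u_0$, and let $\Lambda(b)=\max\{b\int_{\Gamma_1}\phi^2-\int_\O|\nabla\phi|^2:\ \phi\in H^1(\O),\ \int_\O\phi^2=1\}$. Then
\[\lim_{q\to1^+}(q-1)T^*=\int_1^\infty\frac{db}{b\,\Lambda(b)}.\]
\end{theorem}

For $\Gamma_1=\p\O$, an upper bound of $T^*$ is found in \cite{RR} and lower bounds for convex domains in \cite{PS}. The order of the lifespan for large or small data is studied in \cite{FBR,IS,HI}. For a partial boundary, the lower bound of \cite{YZ16} has order $[\ln(1/A)]^{2/(n+2)}$ and the upper bound has order $A^{-1}$. The lower bound was raised for convex domains in \cite{YZa,YZ18} and for general domains in \cite{YZ19}. The last paper reaches $A^{-1/(n-1)}$ for $n\ge3$ and $A^{-1}/\ln(1/A)$ for $n=2$, and it is the best published estimate that we know. Our use of the Neumann heat kernel follows it.

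Several other ideas are borrowed. Comparison of mass concentrations is classical in symmetrization \cite{Ban}, and Lemma \ref{lem:riesz} is in the spirit of the small-volume isoperimetric inequality of \cite{BM}. Lemma \ref{lem:relax} combines the concave truncation of \cite{BCMR} with a discrete form of the test function argument of \cite{BP}; its time scale is the one found by Lacey \cite{Lac} near a turning point. Lemma \ref{lem:stat}(b) uses the stability argument of \cite{CR}. Extremal parameters for boundary reactions are studied in \cite{Tak}, and formal expansions for small patches go back to \cite{WK}.

Section \ref{sec:up} proves the upper bound in Theorem \ref{thm:law}. Section \ref{sec:low} proves the lower bound and Theorem \ref{thm:disc}. Section \ref{sec:thr} derives Theorems \ref{thm:high} and \ref{thm:two} and Corollary \ref{cor:exp}, and compares them with earlier estimates. Section \ref{sec:q} treats $q\to1$. A boundary estimate for $N$ is left to Appendix \ref{sec:app}. Unless stated otherwise, $c$ and $C$ are positive constants depending only on $\O$ and $q$.

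\section{Upper Bound of the Blow-up Time}\label{sec:up}

\subsection{Preliminaries}

The kernel $N$ is continuous, symmetric and nonnegative on $\ol\O\times\ol\O\times(0,\infty)$, and $\int_\O N\,dy=1$. For some $C,\kappa>0$ depending only on $\O$,
\be\label{N}
N(x,y,s)\le C\Phi(x-y,2s)\quad(s\le1),\qquad|N(x,y,s)-1/V|\le Ce^{-\kappa s}\quad(s\ge1).
\ee
For the first bound see \cite[Theorem 3.2.9]{Dav} and \cite[Section 2.1]{YZ19}. The second follows from the first and the spectral gap. Since $|\p\O\cap B(x,r)|\le Cr^{n-1}$,
\be\label{surf}
\int_{\p\O}\Phi(x-y,s)\,dS_y\le Cs^{-1/2}\qquad(x\in\R^n,\ s>0).
\ee
Consequently
\be\label{flux}
\int_{\Gamma_1}N\,dS_y\le C\min\{s^{-1/2},As^{-n/2}\}\quad(s\le1),\qquad\int_{\Gamma_1}N\,dS_y\le CA\quad(s\ge1).
\ee
The usual contraction argument now gives a unique solution of (\ref{mild}), which is unbounded if $T^*<\infty$. It also gives the comparison principle for bounded nonnegative sub- and supersolutions. In (\ref{volt}) and (\ref{stat}), the Picard iterates increase and lie below every nonnegative supersolution. Those of (\ref{volt}) are nondecreasing in $t$.

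Let $U_M$ be the solution with $u_0\equiv M$ and $T^*(M)$ its blow-up time. Then $U_M$ is nondecreasing in $t$, and $T^*(M)=T[M^{q-1}N]$ on $\Gamma_1$. For general data, $T^*\ge T^*(M_0)$.

Put $K(x,y,t)=\int_0^tN(x,y,s)\,ds$. If $f\ge0$ is nondecreasing and $df$ includes the atom $f(0)$ at $0$, then
\be\label{hardy}
\int_0^tN(x,y,s)f(t-s)\,ds=\int_{[0,t)}K(x,y,t-r)\,df(r).
\ee
By (\ref{N}) we can fix $h_0\ge1$ so that $K(\cdot,\cdot,h_0)\ge1/V$ and $\int_{h_0}^\infty\sup_{x,y}|N-1/V|\,ds\le h_0/V$. On $\ol\O\times\ol\O$ we then have
\be\label{Kbd}
(t-2h_0)_+/V\le K(x,y,t)\le K(x,y,h_0)+t/V\qquad(t\ge0).
\ee

\begin{lemma}\label{lem:stat}
Let $g$ be as in Definition \ref{def:ker}(b) and $b_*=b_*[g]$. Then
\begin{itemize}
\item[(a)] $\ell_*/\sup\cG1\le b_*\le\ell_*|X|/\iint g$;
\item[(b)] $|X|\le F(b)\le|X|(1+p^qb/b_*)$ for $b<b_*$;
\item[(c)] $\big|\Theta[\alpha g](\beta)-\Theta[g](\beta)\big|\le C(q)\,|\alpha-1|\,(|X|b_*)^{-1}\ln(2+b_*/\beta)$ for $\frac12\le\alpha\le2$.
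\end{itemize}
\end{lemma}

\begin{proof}
Let $\xi>0$. From $2f(x)f(y)\le f^2(x)\frac{\xi(y)}{\xi(x)}+f^2(y)\frac{\xi(x)}{\xi(y)}$ and the symmetry of $g$,
\be\label{schur}
\int_Xf\,\cG f\le\int_Xf^2\,\frac{\cG\xi}{\xi}.
\ee

(a) The constant $p$ is a supersolution of (\ref{stat}) if $b\sup\cG1\le\ell_*$. For $b<b_*$, (\ref{schur}) with $f=1$ and $\xi=w_b^q$ gives $b\iint g\le\int(w_b-1)/w_b^q\le\ell_*|X|$.

(b) Let $b<b'<b_*$, $w=w_b$ and $\mu=(b'/b)^{1/(q-1)}$. The function $W=\mu w_{b'}$ satisfies $W=\mu+b\cG W^q$. Hence $W-w\ge\mu-1>0$, and by convexity $W-w\ge qb\,\cG\xi$ with $\xi=w^{q-1}(W-w)$. Taking $f=w^q$ in (\ref{schur}), we get $\int w^q(w-1)\le\frac1q\int w^{q+1}$, that is, $\int w^{q+1}\le p\int w^q$. By H\"older's inequality, $F(b)\le p^q|X|$. Next, $w_b-1\le\frac b{b'}(w_{b'}-1)$, so convexity gives $F(b)-|X|\le\frac b{b'}(F(b')-|X|)$. Let $b'\to b_*$.

(c) Write $\Theta=\Theta[g]$. We have $\Theta[\alpha g](\beta)=\alpha\Theta(\alpha\beta)$, which is locally Lipschitz in $\alpha$. Its derivative vanishes if $\alpha\beta>b_*$. If $\alpha\beta<b_*$, the derivative is almost everywhere
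\[\Theta(\alpha\beta)-\frac1{(q-1)\alpha\beta F(\alpha\beta)}.\]
By (b), both terms equal $[(q-1)|X|\alpha\beta]^{-1}+O\big((|X|b_*)^{-1}\ln(2+b_*/\beta)\big)$.
\end{proof}

\subsection{Relaxation to the stationary solution}

\begin{lemma}\label{lem:chain}
If $\phi\in C^2[M,\infty)$ is concave, then $\phi(U_M)\ge\phi(M)+\cK[\phi'(U_M)U_M^q]$ for $t<T^*(M)$.
\end{lemma}

\begin{proof}
Take continuous compactly supported $\chi_j:\p\O\to[0,1]$ tending a.e.\ to the indicator of $\Gamma_1$. Let $u_j$ be the classical solution of the linear Neumann problem with initial value $M$ and continuous flux $f_j=\chi_jU_M^q$. Then $\phi(u_j)$ is a supersolution of the heat equation with flux $\phi'(u_j)f_j$. By the maximum principle, it dominates the solution with that flux and initial value $\phi(M)$. Represent both linear solutions by $N$ and let $j\to\infty$, using dominated convergence.
\end{proof}

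The choice $\phi(s)=-s^{1-q}/(q-1)$ gives
\be\label{RR}
(q-1)M^{q-1}\,\cK1(x,t)\le1\quad(t\le T^*(M)),\qquad T^*(M)\le\frac V{(q-1)AM^{q-1}}.
\ee
The second inequality is the integral of the first over $\O$. It is the bound of \cite{RR,YZ16}.

\begin{lemma}\label{lem:relax}
There are $\nu_0$ and $C_0$, depending only on $q$, with $C_0\nu_0^{-2}\le\frac12$ and the following property. Let $h>0$, and let $g$ be a kernel on $\Gamma_1$ as in Definition \ref{def:ker}(b) with $g\le K(\cdot,\cdot,h)$. If $\nu\ge\nu_0$ is an integer and $T^*(M)>(\nu+1)h$, then
\[b:=(1-C_0\nu^{-2})M^{q-1}<b_*[g]\qquad\text{and}\qquad U_M(\cdot,(\nu+1)h)\ge Mw_b\ \text{ on }\Gamma_1.\]
\end{lemma}

\begin{proof}
In this proof $\beta=M^{q-1}$ and $C=C(q)$. The function $\phi(s)=(s^{1-q}+\nu^{-2}M^{1-q})^{-1/(q-1)}$ is increasing and concave, with $\phi(s)\le s$ and $\phi'(s)s^q=\phi(s)^q$. Put $z_j=\phi(U_M(\cdot,jh))/M$. By Lemma \ref{lem:chain} and monotonicity in time,
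\be\label{rec}
z_{j+1}\ge1-C\nu^{-2}+\beta\cG z_j^q,\qquad z_j\le z_{j+1}\le\nu^{2/(q-1)}\qquad(0\le j<\nu).
\ee
For $0\le j\le\nu$, let $\sigma_j=\frac j\nu(1-\frac j\nu)$ and $\zeta_j=c_\nu\sigma_j^{2p}$, where $c_\nu\le C/\nu$ is chosen so that $\sum\zeta_j=1$. All sums below run over $1\le j\le\nu-1$. The ratios $r_j=\zeta_{j-1}/\zeta_j$ satisfy
\[0\le r_j\le4^p,\qquad|r_j-1|\le\frac C{\nu\sigma_j},\qquad\sum\zeta_j(r_j-1)=-\zeta_{\nu-1}\le0.\]
Therefore
\[\sum\zeta_jr_j^p\le\sum\zeta_j\big[1+p(r_j-1)+C(r_j-1)^2\big]\le1+C\nu^{-2}.\]
Also $\zeta_{\nu-1}z_\nu\le C\nu^{-1-2p+2/(q-1)}=C\nu^{-3}$. Let $z=(\sum\zeta_jz_j^q)^{1/q}$. H\"older's inequality yields
\[\sum\zeta_jz_{j+1}=\sum\zeta_jr_jz_j+\zeta_{\nu-1}z_\nu\le(1+C\nu^{-2})z+C\nu^{-3}.\]
Averaging (\ref{rec}) with the weights $\zeta_j$, we obtain $z\ge\alpha(1+\beta\cG z^q)$, where $\alpha=1-C\nu^{-2}>0$ for large $\nu$. So $z/\alpha$ is a bounded supersolution of (\ref{stat}) with parameter $\alpha^q\beta$.

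Choose $C_0$ so that $b<\alpha^q\beta$. Then $b<b_*[g]$ and $U_M(\cdot,\nu h)/M\ge z\ge\alpha w_b$. One more time step gives
\[U_M(\cdot,(\nu+1)h)/M\ge1+\alpha^q\beta\,\cG w_b^q\ge w_b.\qedhere\]
\end{proof}

Lemmas \ref{lem:chain} and \ref{lem:relax} hold with the same proofs when $\O$ is a half-space and $\Gamma_1=D$. There $N=2\Phi$ for $y$ on the boundary, and the maximum principle applies because all the functions are bounded.

\subsection{Derivation of the upper bound}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm:law}]
Let $v=U_{M_0}/M_0$ and $m(t)=1+\frac\beta V\int_0^t\int_{\Gamma_1}v^q$. By (\ref{hardy}) and (\ref{Kbd}), $v(\cdot,t+2h_0)\ge m(t)$ on $\ol\O$. From time $t+2h_0$ on, we compare with $U_{M_0m(t)}$ and use Lemma \ref{lem:relax} with $h=h_0$. Put $\alpha=1-C_0\nu^{-2}$ and $d=(\nu+3)h_0$. Whenever $t+d<T^*$, we get
\[\alpha\beta m(t)^{q-1}<b_*,\qquad m'(t+d)\ge\psi(m(t)),\qquad\text{where }\psi(m)=\frac\beta Vm^qF(\alpha\beta m^{q-1}).\]
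Let $d<t_1<T^*-d$. We use the substitution $b=\beta m^{q-1}$, the inequality $r\ge1+\ln r$ and the monotonicity of $\psi\circ m$:
\[V\Theta[\alpha g](\beta)\ge\int_d^{t_1}\frac{m'(t)}{\psi(m(t))}\,dt
\ge\int_d^{t_1}\Big[1+\ln\frac{\psi(m(t-d))}{\psi(m(t))}\Big]dt
\ge t_1-d-d\ln\frac{\psi(m(t_1))}{\psi(1)}.\]
By Lemma \ref{lem:stat}(b), the last ratio is at most $C(b_*/\beta)^p$. Hence $T^*\le V\Theta[\alpha g](\beta)+C\nu\ln(2+b_*/\beta)$, which is also true if $T^*\le2d$. With $R=(Ab_*)^{-1}$, Lemma \ref{lem:stat}(c) gives
\[T^*\le V\Theta[g](\beta)+C(\nu+R\nu^{-2})\ln(2+b_*/\beta).\]
Since $g\ge1/V$, Lemma \ref{lem:stat}(a) shows that $R\ge c$. Take $\nu=\lceil\nu_0+R^{1/3}\rceil$.
\end{proof}

\section{Lower Bound of the Blow-up Time}\label{sec:low}

\subsection{Derivation of the lower bound for a given set}

\begin{proof}[Proof of the lower bound in Theorem \ref{thm:law}]
We may assume $\beta<b_*$. For $0\le t<V\Theta[g](\beta)$, define $b(t)\in[\beta,b_*)$ and $m(t)$ by
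\[V\Theta[g](b(t))=V\Theta[g](\beta)-t,\qquad b(t)=\beta m(t)^{q-1}.\]
Then $m$ is locally Lipschitz, $m(0)=1$, and $Vm'=\beta m^qF(b)$ almost everywhere. The function $\bar v=m(t)w_{b(t)}$ is nondecreasing in $t$ and bounded on compact time intervals. By (\ref{hardy}) and (\ref{Kbd}),
\[1+\beta\cK[\bar v^q]\le1+\frac\beta V\int_0^t\int_{\Gamma_1}\bar v^q+\beta\cG\bar v^q(\cdot,t)=m+mb\,\cG w_b^q=\bar v\quad\text{on }\Gamma_1.\]
Thus $\bar v$ is a supersolution, and $T^*\ge V\Theta[g](\beta)$.
\end{proof}

\subsection{Rearrangement}

In the rest of this section $\e$ is small and the constants depend only on $\O$. For a set $E$ of area at most $A$, let $E^*\subset D_\e$ be the ball of the same area centered at $0$. We call a kernel on $D_\e$ \emph{radial} if it is a nonnegative nonincreasing function of $|x-y|$ for each $s$.

Let $k$ be a kernel on $X$ with $|X|=A$, and let $k^*$ be radial. We write $k\prec k^*$ on $(0,t_0)$ if
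\be\label{prec}
\int_0^t\iint_{E\times E_s}k\,dx\,dy\,ds\le\int_0^t\iint_{E^*\times E_s^*}k^*\,dx\,dy\,ds
\ee
for every finite $t\le t_0$, every $E\subset X$ and every family $E_s\subset X$ that decreases with $s$. For kernels without time, $g\prec g^*$ means $\iint_{E\times E'}g\le\iint_{E^*\times E'^*}g^*$ for all $E,E'\subset X$.

\begin{lemma}\label{lem:conc}
If $k\prec k^*$ on $(0,t_0)$, then $T[k]\ge\min\{t_0,T[k^*]\}$. If $g\prec g^*$, then $b_*[g]\ge b_*[g^*]$ and $\Theta[g]\ge\Theta[g^*]$.
\end{lemma}

\begin{proof}
Let $v_j$ and $w_j$ be the Picard iterates for $k$ and $k^*$. We show by induction that
\be\label{ind}
\int_Ev_j(\cdot,t)\le\int_{E^*}w_j(\cdot,t)\qquad(E\subset X,\ t\le t_0).
\ee
This is clear for $j=0$. Assume it for $j$. Applied to $E\cap\{v_j>\sigma\}$, it gives $\int_E(v_j-\sigma)_+\le\int_{E^*}(w_j-\sigma)_+$. Integrating against $q(q-1)\sigma^{q-2}d\sigma$, we obtain
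\be\label{indq}
\int_Ev_j^q\le\int_{E^*}w_j^q.
\ee
Let $f=v_j^q$, and let $f^*$ be its symmetric decreasing rearrangement at each time. The sets $E_s=\{f(\cdot,t-s)>\sigma\}$ decrease with $s$. Integrating (\ref{prec}) over $\sigma$ gives
\[\int_Ev_{j+1}(\cdot,t)\le|E|+\int_0^t\int_{D_\e}\xi_s(y)f^*(y,t-s)\,dy\,ds,\qquad\xi_s(y)=\int_{E^*}k^*(x,y,s)\,dx.\]
The function $\xi_s$ is a convolution of symmetric decreasing functions, so it is a superposition of indicators of centered balls. By (\ref{indq}), the right side does not decrease when $f^*$ is replaced by $w_j^q$. This proves (\ref{ind}) for $j+1$.

It follows that $v_j(\cdot,t)\le\sup w_j(\cdot,t)$ almost everywhere, and one more iteration gives a uniform bound everywhere. This proves the first claim. The same argument without time gives $b_*[g]\ge b_*[g^*]$. Then (\ref{indq}) with $E=X$ shows that $F$ is no larger for $g$ than for $g^*$.
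\end{proof}

Recall Riesz's inequality \cite[Theorem 3.7]{LL}: for $E,E'\subset\R^{n-1}$ and nonincreasing $k\ge0$, the integral $\iint_{E\times E'}k(|x-y|)$ does not decrease when $E,E'$ are replaced by $E^*,E'^*$. It nearly holds on $\p\O$, even for widely scattered sets.

\begin{lemma}\label{lem:riesz}
If $E,E'\subset\p\O$ have area at most $A$ and $k\ge0$ is nonincreasing, then
\[\iint_{E\times E'}k(|x-y|)\,dS_x\,dS_y\le(1+C\e^{2/3})\iint_{E^*\times E'^*}k(|x-y|)\,dx\,dy.\]
\end{lemma}

\begin{proof}
We may take $k$ to be the indicator of an interval with endpoints $0$ and $r$. If $r\ge2\e$, the integral on the right is $|E||E'|$ and there is nothing to prove.

Let $r<2\e$, and partition $\R^n$ by a randomly translated grid of cubes $Q$ of side $\rho=\e^{1/3}$. Two points at distance at most $r$ fall in different cubes with probability at most $nr/\rho\le2n\e^{2/3}$. So for some grid,
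\[(1-2n\e^{2/3})\iint_{E\times E'}k\le\sum_Q\iint_{(E\cap Q)\times(E'\cap Q)}k.\]
Project each nonempty $Q\cap\p\O$ orthogonally onto the tangent plane at one of its points. The projection is injective, increases neither distances nor areas, and has Jacobian at least $1-C\rho^2$. Place the finitely many images disjointly in $\R^{n-1}$ by rigid motions. Then $E,E'$ become sets $\tilde E,\tilde E'$ of no larger area, and the sum is at most $(1+C\rho^2)\iint_{\tilde E\times\tilde E'}k$. Riesz's inequality finishes the proof.
\end{proof}

\subsection{Reduction to a flat disc}

We first define the almost flat disc around $x_0\in\p\O$. Choose coordinates in which $x_0=0$ and $\p\O$ is locally the graph of $\varphi\in C^2$, with $\nabla\varphi(0)=0$. The $C^1$ map
\[y\mapsto x=\Big(\int_0^{y_1}\sqrt{1+|\nabla\varphi(r,y_2,\dots,y_{n-1})|^2}\,dr,\ y_2,\dots,y_{n-1}\Big)\]
has differential $I+O(|y|^2)$ and Jacobian $\sqrt{1+|\nabla\varphi|^2}$. Hence $\Psi(x)=(y,\varphi(y))$ preserves area, and on $D_\e$ it changes distances by a factor $1+O(\e^2)$. The set $\Gamma^\e=\Psi(D_\e)$ has area $A$ and a $C^1$ boundary. We identify it with $D_\e$ through $\Psi$.

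By Lemma \ref{lem:N} and (\ref{N}), $N(\Psi(x),\Psi(y),s)\ge\underline k(x,y,s)$ on $D_\e$, where
\[\underline k=\begin{cases}
\big[2\Phi(x-y,s)-C(\e^2+\sqrt s)\,\Phi(x-y,3s)\big]_+,&s\le1,\\
\big[1/V-Ce^{-\kappa s}\big]_+,&s>1.\end{cases}\]
This kernel is radial, as one sees by factoring out $\Phi(x-y,3s)$.

\begin{lemma}\label{lem:main}
Let $|\Gamma_1|=A$, regard $N$ as a kernel on $\Gamma_1$, and let $\eta$ be as in Theorem \ref{thm:disc} with $C$ large.
\begin{itemize}
\item[(a)] $N\prec(1+\eta)H$ and $(1-\eta)H\prec\underline k$ on $(0,\infty)$.
\item[(b)] On $(0,h_0)$ the same holds with $2\Phi$ in place of $H$.
\item[(c)] On $(0,t_0)$, $t_0\le1$, the same holds with $2\Phi$ in place of $H$ and $\eta'=C(\e^{2/3}+\sqrt{t_0})$ in place of $\eta$, provided $\eta'<1$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $a=|E|$, $a'=|E'|$ and $J_s=\iint_{E^*\times E'^*}2\Phi(x-y,s)$. The function $\chi(z)=|E^*\cap(E'^*+z)|$ is symmetric decreasing, and $J_s=2s^{-1/2}\int_{\R^{n-1}}\Phi(z,1)\chi(\sqrt s\,z)\,dz$. So for fixed sets $J_s$ is nonincreasing in $s$. Using $J_s\ge J_{s+\e^2}$ for the lower bound, we find
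\be\label{J}
c\,(s+\e^2)^{-n/2}aa'\le J_s\le Cs^{-n/2}aa'.
\ee
Let $s\le1$. By Lemmas \ref{lem:N} and \ref{lem:riesz}, and because $J_{3s}\le J_{2s}\le J_s$,
\be\label{short}
\iint_{E\times E'}N\le\big[1+C(\e^{2/3}+\sqrt s)\big]J_s,\qquad
\iint_{E^*\times E'^*}\underline k\ge\big[1-C(\e^{2/3}+\sqrt s)\big]J_s.
\ee
This proves (c). For the second relation, here and below, one first applies Riesz's inequality to the kernel on the left.

Put $e_s=(\e^{2/3}+\sqrt s)J_s\mathbf 1_{s\le1}+e^{-\kappa s}aa'$. We have $0\le H-2\Phi\le1/V$, and $H=1/V$ for $s\ge C$. So (\ref{short}) and (\ref{N}) give, for all $s>0$,
\[\iint_{E\times E'}N-Ce_s\le\iint_{E^*\times E'^*}H\le\iint_{E^*\times E'^*}\underline k+Ce_s.\]
For $s\le h_0$ the same is true with $2\Phi$ in place of $H$.

Now take $E'=E_s$, with $E_s=\emptyset$ for $s>t$, so that $a'=a'(s)$ is nonincreasing. Parts (a) and (b) follow once we show that $\int_0^\infty e_s\,ds$ is at most $\int_0^1J_s\,ds$ times $C\e^{2/3}$ (for $n\ge3$) or $C/\ln(1/\e)$ (for $n=2$).

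Let $\e^2\le\sigma\le1$. For $s\le\sigma$, (\ref{J}) gives $\sqrt sJ_s+aa'(s)\le C\sqrt\sigma J_s$. Also by (\ref{J}),
\begin{align*}
\int_\sigma^1\sqrt sJ_s\,ds+\int_\sigma^\infty e^{-\kappa s}aa'(s)\,ds&\le Caa'(\sigma)\Big(1+\int_\sigma^1s^{\frac{1-n}2}ds\Big),\\
\int_0^\sigma J_s\,ds&\ge c\,aa'(\sigma)\int_0^\sigma(s+\e^2)^{-n/2}ds.
\end{align*}
For $n\ge3$ take $\sigma=\e^2$; the first right side is then at most $C\e\ln(1/\e)$ times the second. For $n=2$ take $\sigma=\e$; the factor is then $C/\ln(1/\e)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
By Lemmas \ref{lem:conc} and \ref{lem:main}(a), all admissible data satisfy
\[T^*\ge T[\beta N]\ge T[(1+\eta)\beta H].\]
For $\Gamma_1=\Gamma^\e$ and $u_0\equiv M_0$, the same lemmas give $T^*\le T[\beta\underline k]\le T[(1-\eta)\beta H]$. Neither $q$ nor $M_0$ enters the constants.
\end{proof}

\section{The Threshold}\label{sec:thr}

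\subsection{Below the threshold}

\begin{proof}[Proof of Theorems \ref{thm:high}(i) and \ref{thm:two}(i)]
Here $g_0$ is taken on $D_\e$, and for $n=2$ we set $g_0\equiv L/\pi$. Let $g$ be as in Theorem \ref{thm:law} and let $g_1=\int_0^{h_0}2\Phi\,ds$ on $D_\e$. Lemma \ref{lem:main}(b) with constant families $E_s$, together with Lemma \ref{lem:conc}, gives
\be\label{sand}
\Theta[g]\ge\Theta[(1+\eta)g_1]\ \text{ for every }\Gamma_1,\qquad\Theta[g]\le\Theta[(1-\eta)g_1]\ \text{ for }\Gamma_1=\Gamma^\e.
\ee
The same inequalities hold for $b_*$.

After enlarging the constant in $\eta$, we may replace $g_1$ by $g_0$. For $n\ge3$ this is because $(1-C\e^{n-2})g_0\le g_1\le g_0$. For $n=2$ we have $g_1=\frac1\pi\ln\frac1{|x-y|}+O(1)$. Hence $g_1\ge(1-C/L)g_0$ and $\int g_1\,dy\le(1+C/L)Ag_0$. By the last bound, the minimal solutions of (\ref{stat}) for $(1+C/L)g_0$, which are constants, are supersolutions for $g_1$.

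In particular, $b_*[g]$ is comparable to $b_*[g_0]$ when $\Gamma_1=\Gamma^\e$. Let $R=(Ab_*[g_0])^{-1}$. Theorem \ref{thm:law}, (\ref{sand}) and Lemma \ref{lem:stat}(c) yield
\[\cT=V\Theta[g_0](\beta)+O\big((\eta R+R^{1/3})\ln(2+b_*[g_0]/\beta)\big).\]

For $n\ge3$, scaling gives $b_*[g_0]=\lam_*/\e$ and $\Theta[g_0](\beta)=\e^{2-n}\Theta_0(\lam)$. Thus $R=\e^{2-n}/(\omega\lam_*)$ and $R^{1/3}\le C\e^{2/3}R$, which proves Theorem \ref{thm:high}(i).

For $n=2$, we have $b_*[g_0]=\pi\ell_*/(AL)$ and $R=L/(\pi\ell_*)$. Moreover $w_b=1/(1-\zeta)$, where $\zeta\in(0,1/q)$ solves $\zeta(1-\zeta)^{q-1}=bAL/\pi$. Therefore
\[\frac{db}{b^2F(b)}=\frac L\pi\,\frac{1-q\zeta}{\zeta^2}\,d\zeta.\]
Integration over $(z,1/q)$ proves Theorem \ref{thm:two}(i).
\end{proof}

\subsection{Above the threshold}

\begin{lemma}\label{lem:tau}
\begin{itemize}
\item[(a)] $\tau(\lam)\ge c\lam^{-2}$. For $n\ge3$, $\tau(\lam)$ is infinite if $\lam<\lam_*$ and finite if $\lam>\lam_*$. For $n=2$, $\tau$ is finite and $\lam\ln\tau(\lam)\to\pi\ell_*$ as $\lam\to0$.
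\item[(b)] If $0<h<T\le\tau(\lam)$ and $T<\infty$, then
\[\tau(\mu^{q-1}\lam)\ge T-h,\qquad\text{where }\mu=1+c\lam h\,T^{-1/2}(1+T)^{-(n-1)/2}.\]
\end{itemize}
\end{lemma}

\begin{proof}
(a) The constant $p$ is a supersolution as long as $\lam\int_0^t\int_D2\Phi\le\ell_*$. This integral is at most $C\sqrt t$, so $\tau\ge c\lam^{-2}$.

Let $n\ge3$. If $\lam<\lam_*$, then $w_\lam$ is a supersolution for all time. If $\lam>\lam_*$, note that $\int_0^h2\Phi\,ds\ge(1-Ch^{1-n/2})g_0$ on $D\times D$. Lemma \ref{lem:relax} in the half-space, with $h$ and $\nu$ large, gives $\tau(\lam)\le(\nu+1)h$.

Let $n=2$. Then $\int_0^t\int_D2\Phi\le\frac1\pi\ln t+C$ for $t\ge1$, so $\ln\tau\ge\pi\ell_*/\lam-C$ for small $\lam$. For $h>e$, we have $\int_0^h2\Phi\,ds\ge(\ln h-1)/(2\pi)$ on $D\times D$. This constant kernel has $b_*=\pi\ell_*/(\ln h-1)$. Lemma \ref{lem:relax} therefore gives, for every $\nu\ge\nu_0$,
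\[\ln\tau(\lam)\le\ln(\nu+1)+1+\frac{\pi\ell_*}{(1-C_0\nu^{-2})\lam}.\]

(b) For $x\in D$ we have $\int_D2\Phi(x-y,s)\,dy\ge cs^{-1/2}(1+s)^{-(n-1)/2}$. Let $v\ge1$ solve (\ref{volt}) with $k=2\lam\Phi$, and let $t+h<T$. Estimating the range $t<s<t+h$ from below gives
\[v(x,t+h)\ge\mu+\int_0^t\int_D2\lam\Phi(x-y,s)v^q(y,t+h-s)\,dy\,ds.\]
So $v(\cdot,\cdot+h)/\mu$ is a supersolution for the parameter $\mu^{q-1}\lam$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:high}(ii) and \ref{thm:two}(ii)]
By scaling, $T[2\beta\Phi]=\e^2\tau(\lam)$ on $D_\e$. Lemmas \ref{lem:conc} and \ref{lem:main}(c) thus give
\be\label{fast}
\e^2\tau((1+\eta')\lam)\le\cT\le\e^2\tau((1-\eta')\lam),\qquad\text{provided }\e^2\tau((1-\eta')\lam)<t_0.
\ee
Suppose $\eta'\le\frac12$. Let $T=\tau((1-\eta')\lam)$ and $\Xi=(1+T)^{(n-1)/2}/(\lam\sqrt T)$. Lemma \ref{lem:tau}(b) with $h=C\eta'\Xi T$ shows that $\tau((1+\eta')\lam)\ge(1-C\eta'\Xi)T$. Since $\tau$ is nonincreasing, (\ref{fast}) implies
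\[\cT=\e^2\tau(\lam)\big[1+O(\eta'\Xi)\big]\quad\text{whenever }\eta'\Xi\text{ is small}.\]

For $n\ge3$ take $t_0=\e^{4/3}$, so that $\eta'=C\e^{2/3}$. Then $T\le\tau(\lam_*+\gamma/2)$ and $\lam\sqrt T\ge c$. So the proviso holds for small $\e$, and $\Xi$ is bounded.

For $n=2$ we have $\lam=\pi\ell/(2L)\ge\pi(\ell_*+\gamma)/(2L)$. By Lemma \ref{lem:tau}(a), there are small $\theta,\alpha>0$, depending on $\gamma$ and $q$, such that $\e^2\tau((1-\theta)\lam)<\e^{2\alpha}$ for all small $\e$. Take $t_0=\e^{2\alpha}$. Then $\eta'\le C\e^\alpha$, the proviso holds, and $\Xi\le C(1+1/\lam)\le CL$.
\end{proof}

\subsection{At the threshold}

This case is decided by the curvature of $\p\O$, which is positive somewhere.

\begin{proof}[Proof of Theorem \ref{thm:high}(iii)]
Fix $T$, and apply Lemma \ref{lem:tau}(b) with $h=T/2$ and a parameter slightly below $\lam_*$. It shows that $\tau\ge T/2$ in a right neighborhood of $\lam_*$. By Lemmas \ref{lem:conc} and \ref{lem:main}(c), $\cT\ge\min\{\e^{4/3},\e^2\tau((1+C\e^{2/3})\lam_*)\}$. Hence $\e^{-2}\cT\to\infty$.

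For the upper bound, let $x_0\in\p\O$ be farthest from the origin. All principal curvatures are positive at $x_0$. So there is $r_0>0$ with $(z-x)\cdot\vec n(z)\ge c|z-x|^2$ for $x,z\in\p\O\cap B(x_0,r_0)$, where $\vec n$ is the exterior normal. Take $\Gamma_1=\Gamma^\e$ around $x_0$ and $u_0\equiv M_0$, so that $\beta=\lam_*/\e$.

We use the identity (\ref{id}) for $x,y\in\Gamma^\e$ and $s\le s_0$, where $s_0$ is small and fixed. The points $z\notin B(x_0,r_0)$ contribute at least $-C$, and the remaining integrand is nonnegative. If $s\ge\e^2$, keep only the range $s/3<r<2s/3$, $\sqrt s<|z-x|<2\sqrt s$. There $N(z,y,r)\ge cs^{-n/2}$ by (\ref{Nerr}). Thus
\[N(x,y,s)\ge2\Phi(x-y,s)+cs^{(1-n)/2}\mathbf 1_{s\ge\e^2}-C.\]
Integrating and passing to $D_\e$, we obtain
\be\label{gain}
K(\cdot,\cdot,t)\ge(1-C\e^2)g_0+c\int_{\e^2}^{\max\{t,\e^2\}}s^{\frac{1-n}2}ds-Ct^{1-n/2}\qquad(t\le s_0).
\ee
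Let $\cG_0$ be the operator of $g_0$ on $D_\e$. If $w\ge0$ is bounded and $\sigma\ge0$, division by $1+\sigma$ shows that
\be\label{obs}
w\ge1+\sigma+b\,\cG_0w^q\quad\Longrightarrow\quad(1+\sigma)^{q-1}b\le\lam_*/\e=\beta.
\ee

\emph{Case $n\ge4$.} Take $h=C_1\e$ with $C_1$ large. Since $1-n/2\ge3-n$, (\ref{gain}) gives
\[K(\cdot,\cdot,h)\ge g:=(1-C\e^2)g_0+c\e^{3-n}.\]
If $\beta/2\le b<b_*[g]$, then $w_b\ge1+c\e+(1-C\e^2)b\,\cG_0w_b^q$. By (\ref{obs}), $b_*[g]\le(1-c\e)\beta$. Lemma \ref{lem:relax} with $\nu=\lceil C\e^{-1/2}\rceil$ gives $T^*\le(\nu+1)h\le C\e^{1/2}$.

\emph{Case $n=3$.} Suppose $\e\le h\le s_0$ and $T^*>2h$. Let $v=u/M_0$ and $Q(t)=\int_{\Gamma_1}v^q(\cdot,t)$. Insert (\ref{gain}) into (\ref{hardy}), keeping only the atom at $r=0$ in the middle term. For $h/2\le t\le h$ this gives
\[v(\cdot,t)\ge1+(1-C\e^2)\beta\,\cG_0v^q(\cdot,t)+c\beta A|\ln\e|-C\beta\int_{[0,t)}(t-r)^{-1/2}dQ(r).\]
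The mean of the last integral over $t\in[h/2,h]$ is at most $4h^{-1/2}Q(h)$. Apply (\ref{obs}) at a time where the integral does not exceed this value. We get $c\beta A|\ln\e|-C\beta h^{-1/2}Q(h)\le C\e^2$. Since $\beta A=\pi\lam_*\e$, it follows that
\be\label{Q}
Q(h)\ge cA\sqrt h\,|\ln\e|.
\ee

On the other hand, (\ref{Nerr}) gives $N\ge c\e^{-3}$ on $\Gamma_1\times\Gamma_1$ for $\e^2/2\le s\le3\e^2$. Let $\tilde v=v(\cdot,h+2\e^2+\cdot)$. Counting the flux emitted during $[h,h+\e^2]$, we find
\[\tilde v\ge\mu+\beta\cK[\tilde v^q]\quad\text{on }\Gamma_1\times[0,\e^2],\qquad\mu=c\,Q(h)/A.\]
Hence $T^*(\mu M_0)\ge\e^2$. As $\cK1(\cdot,\e^2)\ge c\e$ on $\Gamma_1$, (\ref{RR}) forces $\mu\le C$. With (\ref{Q}) this gives $h\le C|\ln\e|^{-2}$. Therefore $T^*\le C|\ln\e|^{-2}$.
\end{proof}

\subsection{Fixed initial data}

\begin{proof}[Proof of Corollary \ref{cor:exp}]
Constants may now depend on $u_0$. We first show that for small $A$ and every $\Gamma_1$,
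\be\label{mean}
T^*(\bar u_0+CA)\le T^*\le T^*(\bar u_0-CA).
\ee
Let $t_1=\kappa^{-1}\ln(1/A)$. By (\ref{flux}), $\rho:=\sup\cK1(\cdot,t_1)\to0$ as $A\to0$, uniformly in $\Gamma_1$. Hence every solution with initial maximum at most $2M_0$ exists and stays below $3M_0$ on $[0,t_1]$. On this interval $f=|u-U_{\bar u_0}|$ satisfies $f\le C_1e^{-\kappa t}+C_1\cK f$.

By (\ref{flux}), $\cK[e^{-\kappa t}]\le e^\kappa\rho\,e^{-\kappa t}+CA$. So $2C_1e^{-\kappa t}+C_2A$ is a supersolution of this linear inequality, for a suitable $C_2$ and small $A$. Thus $f(\cdot,t_1)\le CA$. By comparison, $U_{M+\delta}\ge U_M+\delta$ for $\delta>0$. Therefore $U_{\bar u_0-CA}\le u\le U_{\bar u_0+CA}$ at time $t_1$, and (\ref{mean}) follows. Together with (\ref{RR}), it gives the bound on the supremum.

Let $n\ge3$. For the kernel $g_0$ on $D$, we have $w_b=1+b\,\cG1+O(b^2)$ and $F(b)=\omega+q\mathcal Eb+O(b^2)$. So
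\[\frac1{b^2F(b)}-\frac1{\omega b^2}+\frac{q\mathcal E}{\omega^2b}\]
is bounded on $(0,\lam_*)$. Integration gives, for some $c_0(n,q)$,
\[(q-1)\Theta_0(\lam)=\frac1{\omega\lam}-\frac{q\mathcal E}{\omega^2}\ln\frac1\lam+c_0+O(\lam).\]
For $n=2$, we have $1/z=1/\ell+O(1)$ and $\ln(qz)=-L+O(\ln L)$. Apply Theorems \ref{thm:high}(i) and \ref{thm:two}(i) with initial maxima $\bar u_0\pm CA$. The shift $\pm CA$ changes the expansions by $O(1)$.
\end{proof}

\subsection{Comparison to previous work}

Let $Y=\beta A^{1/(n-1)}$ for $n\ge3$ and $Y=\beta A\ln(1+1/A)$ for $n=2$. Theorem 1.2 of \cite{YZ19} states that $T^*\ge C/((q-1)Y)$ whenever $Y\le Y_0/q$, for some constants $C$ and $Y_0$. For small $A$, $Y$ is comparable to $\lam$ when $n\ge3$ and to $\ell$ when $n=2$.

Theorems \ref{thm:high} and \ref{thm:two} show that such a smallness condition is necessary, and they give its exact form. Below the threshold, the optimal bound exceeds that of \cite{YZ19} by a factor of order $\e^{2-n}$ for $n\ge3$ and $L$ for $n=2$. Above it, for $n\ge3$, Theorem 1.1 of \cite{YZ19} gives the order $\e^2\lam^{-4}$, whereas the true value is asymptotic to $\e^2\tau(\lam)\ge c\e^2\lam^{-2}$.

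The leading term in Corollary \ref{cor:exp} has the order $A^{-1}$ conjectured in \cite{YZ16}. The further terms measure how much the worst shape shortens the lifespan. The order $(q-1)^{-1}$ as $q\to1$ was proved in \cite{YZ18}, and Theorem \ref{thm:q} supplies the constant.

We do not claim that the error terms are optimal, and we have not determined the exact order of $\cT$ at the threshold.

\section{The Limit $q\to1$}\label{sec:q}

\begin{proof}[Proof of Theorem \ref{thm:q}]
The function $\Lambda$ is nondecreasing and $\Lambda(b)\ge bA/V$, so the integral converges. A nonnegative maximizer $\phi_b$ is a weak solution of $\Delta\phi=\Lambda(b)\phi$ with $\p\phi/\p n=b\mathbf 1_{\Gamma_1}\phi$. Weak solutions of Robin problems with bounded coefficients are continuous on $\ol\O$ \cite{Nit}. Testing against the Neumann eigenfunctions shows that $e^{\Lambda(b)t}\phi_b$ solves (\ref{mild}) with $bu$ in place of $u^q$. By (\ref{N}), this implies $\min\phi_b>0$. Let $d_b=\ln(\max\phi_b/\min\phi_b)$, which does not depend on $q$.

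Fix $\rho>1$ and put $m_j=\rho^{j/(q-1)}$. Suppose $u(\cdot,t_0)\le m_j$, and let $b=\rho^{j+1}$. The function $m_je^{\Lambda(b)(t-t_0)}\phi_b/\min\phi_b$ stays below $m_{j+1}$ for a time
\[\frac1{\Lambda(b)}\Big(\frac{\ln\rho}{q-1}-d_b\Big),\]
and during this time it is a supersolution. For $q$ close to $1$ we have $M_0\le m_1$. Iterating any fixed number of times gives
\[\liminf_{q\to1}(q-1)T^*\ge\sum_{j\ge2}\frac{\ln\rho}{\Lambda(\rho^j)}\ge\int_{\rho^2}^\infty\frac{db}{b\Lambda(b)}.\]

Conversely, by (\ref{N}) there is a time, independent of $q$, at which $u\ge\bar u_0/2$. For $q$ close to $1$ this is at least $m_{-1}$. Suppose $u(\cdot,t_0)\ge m_j$, and let $b=\rho^j$. Then $u^q\ge bu$ afterwards, so $u\ge m_je^{\Lambda(b)(t-t_0)}\phi_b/\max\phi_b$. Unless blow-up occurs first, $u\ge m_{j+1}$ after a further time
\[\frac1{\Lambda(b)}\Big(\frac{\ln\rho}{q-1}+d_b\Big).\]
Once $u\ge m_J$, the remaining time is at most $V/((q-1)A\rho^J)$ by (\ref{RR}). Letting $q\to1$ and then $J\to\infty$, we obtain
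\[\limsup_{q\to1}(q-1)T^*\le\sum_{j\ge-1}\frac{\ln\rho}{\Lambda(\rho^j)}\le\int_{\rho^{-2}}^\infty\frac{db}{b\Lambda(b)}.\]
Finally let $\rho\to1$.
\end{proof}

\appendix
\section{The Neumann Heat Kernel on the Boundary}\label{sec:app}

\begin{lemma}\label{lem:N}
For $x,y\in\p\O$ and $0<s\le1$,
\be\label{id}
N(x,y,s)=2\Phi(x-y,s)+\int_0^s\int_{\p\O}\frac{(z-x)\cdot\vec n(z)}{s-r}\,\Phi(x-z,s-r)N(z,y,r)\,dS_z\,dr,
\ee
and, with $C=C(\O)$,
\be\label{Nerr}
|N(x,y,s)-2\Phi(x-y,s)|\le C\sqrt s\,\Phi(x-y,2s).
\ee
\end{lemma}

\begin{proof}
Let $x\in\p\O$ and $y\in\ol\O$. Since $\p\O\in C^2$, $|(z-x)\cdot\vec n(z)|\le C|z-x|^2$. By (\ref{N}), the integrand in (\ref{id}) is bounded in absolute value by
\[C\Phi(x-z,2(s-r))\,\Phi(z-y,2r)=C\Phi(x-y,2s)\,\Phi\Big(z-z_0,\frac{2r(s-r)}s\Big),\qquad z_0=\frac{rx+(s-r)y}s.\]
By (\ref{surf}), the inner integral is at most $C\Phi(x-y,2s)\sqrt{s/(r(s-r))}$. So the double integral is at most $C\sqrt s\,\Phi(x-y,2s)$. By dominated convergence in $r$, it is continuous in $y\in\ol\O$.

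For $f\in C_c^\infty(\O)$, the function $v=\int_\O N(\cdot,y,\cdot)f(y)\,dy$ solves the heat equation with zero flux. Green's formula and the jump relation (see \cite[Corollary 3.9]{YZ16}) give, for $x\in\p\O$,
\[v(x,s)=2\int_\O\Phi(x-y,s)f(y)\,dy+2\int_0^s\int_{\p\O}(\nabla\Phi)(x-z,s-r)\cdot\vec n(z)\,v(z,r)\,dS_z\,dr.\]
By Fubini's theorem, this is (\ref{id}) tested against $f$. Continuity in $y$ gives (\ref{id}) for all $y\in\ol\O$, and (\ref{Nerr}) follows.
\end{proof}

\end{document}
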